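\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{natbib}
\usepackage{setspace}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{\vspace{-2cm} Convergence of Biased Assimilation in a Social Network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
Abstract
\end{center}

We ask whether opinions converge in the biased assimilation model of Dandekar, Goel and Lee. Xia, Ye, Liu, Cao and Sun conjectured that they do whenever unbiased averaging converges. We show that the conjecture is false on directed networks at every common level of bias, and that under strong bias it fails for an open set of initial opinions on a ring of five individuals. On undirected networks, opinions converge from every initial profile under any common bias, and more generally unless a bias below one is linked to a bias above two. With unrestricted biases they converge from almost every initial profile. We also give the exact spectral condition under which weakly biased individuals can disagree in the long run.

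\setstretch{1.2}

\section{Introduction}

This paper asks whether a society of biased individuals ever settles on its opinions. People tend to accept evidence that supports their views and to discount evidence that contradicts them. \citet{lord1979} call this biased assimilation, and find that opponents who read the same mixed evidence can move further apart.

\citet{dandekar2013} build this behavior into the averaging model of \citet{degroot1974}. Individuals repeatedly observe how much their neighbors support each of two positions, and give extra weight to the position they already favor. A parameter $b_i$ measures the bias of individual $i$, and $b_i=0$ gives plain averaging. On a network of two symmetric communities, the model produces consensus, lasting disagreement or polarization, depending on the strength of the bias.

These predictions concern limits, and on a general network it has not been known whether limits exist. On the basis of simulations, \citet{xia2020} conjecture that they do: if averaging converges for a given network and given initial opinions, then so does the process in which every $b_i$ is positive.

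We show that the answer depends on whether influence is mutual. On directed networks the conjecture fails for every common bias $b>0$. When $b>1$, five individuals on a ring can swing between the two extremes forever, and they do so for an open set of initial opinions.

On undirected networks, the setting for which the model was proposed, opinions converge. This holds for all weights and all initial opinions, provided that no link joins an individual with bias below one to an individual with bias above two. It therefore covers every common bias. If such links are present, we prove convergence outside a set of initial opinions of measure zero; we do not know whether that exception is needed. Convergence in turn yields long-run predictions for arbitrary undirected networks. Individuals with bias above one almost always end at an extreme. Under a common bias $b<1$, lasting disagreement is possible exactly when $b$ exceeds the spectral gap of the network.

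The closest earlier work treats particular networks or particular initial opinions. \citet{dandekar2013} analyze a single individual and the two-community network. \citet{chen2019} obtain limits when all individuals start on the same side, and study interior rest points on special networks. \citet{xia2020} examine the local stability of consensus and polarization and give regions of attraction for extreme consensus. \citet{wang2022} study the model with antagonistic links. We know of no earlier convergence theorem for general networks and general initial opinions.

Our proof uses an energy function of the kind introduced by \citet{cohen1983} and \citet{hopfield1984}. \citet{tang2023} apply such a function to a stochastic opinion model whose steps shrink over time. With large simultaneous steps, symmetry alone does not make the energy fall, and cycles of period two can occur \citep{goles1980,marcus1989}. When all biases equal one and self-weights vanish, the energy falls by the inequality of \citet{baum1967}. Our main step is a way of dividing each individual's contribution among their links that works for weak and strong biases alike.

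To pass from falling energy to a single limit, we use the gradient inequality of \citet{kurdyka1998}, following the approach to descent methods in \citet{absil2005}. The comparison of ordered trajectories is standard for monotone systems \citep{hirsch2005}. Our directed cycle slows down as it proceeds, like the one in \citet{may1975}.

Section~\ref{sec:model} sets out the model. Section~\ref{sec:undirected} establishes convergence on undirected networks, and Section~\ref{sec:directed} shows how it fails on directed ones. Section~\ref{sec:limits} describes long-run opinions and Section~\ref{sec:conclusions} concludes. The Appendix contains the proofs.

\section{The Model}\label{sec:model}

\subsection{Network and Opinions}

\textbf{Network.}
There are $n\geq2$ individuals. Individual $i$ places weight $w_{ij}\geq0$ on individual $j$, and has self-weight $w_{ii}\geq 0$ and degree $d_i=\sum_{j\neq i}w_{ij}$. The network is strongly connected. It is \emph{undirected} if $w_{ij}=w_{ji}$ for all $i,j$. In that case a \emph{link} is an unordered pair of distinct individuals with $w_{ij}>0$, and $E$ is the set of links.
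\smallskip

\noindent\textbf{Opinions.}
Individual $i$ holds an opinion $x_i\in[0,1]$ and observes the neighborhood average $u_i=\sum_{j\neq i}w_{ij}x_j/d_i$. A profile $x$ is \emph{interior} if it lies in $(0,1)^n$. We write
\[
\bar y=1-y,\qquad \omega(y)=y\bar y,\qquad \ell(y)=\log(y/\bar y),\qquad \sigma=\ell^{-1},
\]
and denote the log-odds of $i$'s opinion by $z_i=\ell(x_i)$.

\subsection{Bias and Updating}

\textbf{Updating.}
Each individual has a bias $b_i>0$. In every period, all individuals simultaneously replace $x_i$ by
\begin{equation}\label{eq:update}
x_i'=\frac{w_{ii}x_i+d_i\,x_i^{b_i}u_i}{w_{ii}+d_iq_i},
\qquad q_i=x_i^{b_i}u_i+\bar x_i^{b_i}\bar u_i .
\end{equation}
This generates a trajectory $x(0),x(1),\dots$. An opinion equal to $0$ or $1$ never changes.\footnote{This follows from \eqref{eq:update} when the denominator is positive, and we adopt it as a convention otherwise.} Interior profiles remain interior, and there
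\begin{equation}\label{eq:logit}
z_i'=\log\bigl(w_{ii}x_i+d_ix_i^{b_i}u_i\bigr)-\log\bigl(w_{ii}\bar x_i+d_i\bar x_i^{b_i}\bar u_i\bigr).
\end{equation}
Thus $x_i'$ is strictly increasing in $x_i$ and in $u_i$. The update also commutes with the reflection that replaces every $x_i$ by $\bar x_i$.
\smallskip

\noindent\textbf{Thresholds.}
Let $g_i(y)=\sigma\bigl((1-b_i)\ell(y)\bigr)$, extended continuously to $[0,1]$. Rearranging \eqref{eq:update} gives the step
\begin{equation}\label{eq:step}
\Delta_i\equiv x_i'-x_i=\frac{d_im_i}{w_{ii}+d_iq_i}\,\bigl[u_i-g_i(x_i)\bigr],
\qquad m_i=x_i^{b_i}\bar x_i+x_i\bar x_i^{b_i}.
\end{equation}
An interior opinion therefore rises exactly when the neighborhood average exceeds the threshold $g_i(x_i)$. The threshold is increasing in the individual's own opinion if $b_i<1$, equal to $1/2$ if $b_i=1$, and decreasing if $b_i>1$.

Finally, $x_i'$ is a convex combination of $x_i$ and $\sigma(b_iz_i+\ell(u_i))$. Hence, for $x_i,u_i\in(0,1)$,
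\begin{equation}\label{eq:between}
\delta_i\equiv z_i'-z_i\quad\text{lies between $0$ and}\quad \delta_i^*\equiv\ell(u_i)-(1-b_i)z_i .
\end{equation}

\section{Convergence on undirected networks}\label{sec:undirected}

\subsection{Individual gains and their division among links}

Throughout this section the network is undirected. We track a single function of the opinion profile.

\begin{definition}
The \emph{energy} of a profile and the \emph{gain} from individual $i$'s step are
\[
V(x)=\sum_i d_i\int_{1/2}^{x_i}g_i(\xi)\,d\xi-\sum_{ij\in E}w_{ij}x_ix_j,
\qquad
G_i=\int_{x_i}^{x_i'}\bigl[u_i-g_i(\xi)\bigr]\,d\xi .
\]
\end{definition}

The energy is continuous on $[0,1]^n$, and expanding the products gives
\begin{equation}\label{eq:energy}
V(x)-V(x')=\sum_i d_iG_i+\sum_{ij\in E}w_{ij}\Delta_i\Delta_j .
\end{equation}
An individual who moved alone would lower the energy by $d_iG_i$. The difficulty is the last sum, to which neighbors moving in opposite directions contribute negatively. We cover these losses by dividing each gain among the individual's links.

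Let $T_\eta(y)=ye^\eta/(\bar y+ye^\eta)$ be the opinion obtained by adding $\eta$ to the log-odds of $y$. Let $J_i$ be the interval between $x_i$ and $x_i'$, and put $\alpha_i(\xi)=\ell(\xi)-z_i$.

\begin{definition}
The \emph{share} that individual $i$ assigns to a neighbor with opinion $y$ is zero if $\Delta_i=0$, and otherwise
\[
A_i(y)=
\begin{cases}
\Delta_i^2/2 & \text{if } b_i<1,\\[3pt]
\Delta_i^2/2+|\Delta_i|\,\bigl|T_{-\delta_i/2}(y)-y\bigr| & \text{if } 1\leq b_i\leq2,\\[3pt]
\displaystyle\int_{J_i}\bigl|T_{-\delta_i-\alpha_i(\xi)}(y)-y\bigr|\,d\xi & \text{if } b_i>2 .
\end{cases}
\]
\end{definition}

The map $T_\eta$ is concave for $\eta\geq0$ and convex for $\eta\leq0$. Every share is therefore concave in $y$, and its weighted average over $i$'s neighbors is at most $A_i(u_i)$. Our first result shows that the gain is large enough to pay for this.

\begin{lemma}[Gains cover shares]\label{lem:gain}
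Let $x_i,x_i',u_i\in(0,1)$ satisfy \eqref{eq:between}, with $x_i'\neq x_i$. Then $G_i\geq A_i(u_i)$. Moreover:
\begin{enumerate}[(i)]
\item If $b_i\leq2$, then $G_i>\Delta_i^2/2$.
\item If $b_i>2$ and $|\Delta_i|\geq\varepsilon>0$, then $G_i-A_i(u_i)$ is at least a positive number that depends only on $b_i$ and $\varepsilon$.
\end{enumerate}
\end{lemma}

The second result shows that the two shares placed on a link offset its loss, with one exception.

\begin{lemma}[Shares cover losses]\label{lem:links}
For a link $ij$, let $B_{ij}=A_i(x_j)+A_j(x_i)+\Delta_i\Delta_j$. At every interior profile,
\begin{equation}\label{eq:descent}
V(x)-V(x')\geq\sum_i d_i\bigl[G_i-A_i(u_i)\bigr]+\sum_{ij\in E}w_{ij}B_{ij},
\end{equation}
and
\[
B_{ij}\geq
\begin{cases}
(\Delta_i+\Delta_j)^2/2 & \text{if } b_i,b_j\leq2,\\
0 & \text{if } b_i,b_j>2,\\
\Delta_i^2/2 & \text{if } 1\leq b_i\leq2<b_j,\\
\Delta_i^2/2-|\Delta_j| & \text{if } b_i<1 \text{ and } b_j>2 .
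\end{cases}
\]
\end{lemma}

Unless the network has a link of the fourth kind, the energy never rises, however large the steps are.

\subsection{From energy to opinions}

Falling energy does not by itself produce a limit, because rest points need not be isolated. For example, two linked individuals with $b_1=b_2=2$ are at rest whenever $x_1+x_2=1$. To rule out perpetual drift along such a set, we need a rate at which the energy falls. The next two results hold for arbitrary positive biases.

\begin{lemma}[Small steps]\label{lem:small}
There are $\varepsilon,\kappa>0$, depending only on the weights and biases, such that every interior profile with $\max_i|\Delta_i|\leq\varepsilon$ satisfies
\[
V(x)-V(x')\geq\kappa\sum_i\omega(x_i)\bigl[u_i-g_i(x_i)\bigr]^2 .
\]
\end{lemma}

\begin{proposition}[No perpetual drift]\label{prop:drift}
If $x(t+1)-x(t)\to0$, then $x(t)$ converges.
\end{proposition}

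It remains to handle links of the fourth kind. By Lemma~\ref{lem:links}, the loss on such a link is at most the distance moved by its more biased member. This distance almost always has a finite sum over time.

\begin{lemma}[Strongly biased individuals]\label{lem:strong}
\mbox{}
\begin{enumerate}[(i)]
\item If $b_j>1$, the interior initial profiles for which $z_j(t)$ is bounded form a set of Lebesgue measure zero.
\item If $b_j>2$ and $j$ has a neighbor $i$ with $b_i<1$, then along every interior trajectory $z_j(t)$ is bounded or eventually monotone.
\end{enumerate}
\end{lemma}

Together, these results give our convergence theorem.

\begin{theorem}[Convergence under mutual influence]\label{thm:main}
\mbox{}\\
Let the network be undirected and let all biases be positive.
\begin{enumerate}[(i)]
\item If no link $ij$ has $b_i<1$ and $b_j>2$, then $x(t)$ converges for every $x(0)\in[0,1]^n$.
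\item For arbitrary biases, $x(t)$ converges for almost every $x(0)\in[0,1]^n$.
\end{enumerate}
\end{theorem}

Part~\emph{(i)} applies to every undirected network if the biases are all equal, all at most two, or all at least one. It does not require averaging to converge. On a bipartite network without self-weights, unbiased individuals can exchange opinions forever, and any common positive bias ends the exchange.

\section{Cycles on directed networks}\label{sec:directed}

We now drop symmetry. In a \emph{ring}, individual $i$ places weight one on individual $i-1$ (modulo $n$), weight $w>0$ on their own opinion, and no weight on anyone else. The averaging matrix of a ring is irreducible and has a positive diagonal, so unbiased individuals reach consensus from every initial profile.

\begin{theorem}[Failure of convergence]\label{thm:directed}
\mbox{}\\
Let all individuals have the same bias $b>0$.
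\begin{enumerate}[(i)]
\item If $b>1$, take the ring with $n=5$ and $w=1$. On a nonempty open set of initial profiles, every individual satisfies
\[
\liminf_{t\to\infty}x_i(t)=0\qquad\text{and}\qquad\limsup_{t\to\infty}x_i(t)=1 .
\]
\item If $b\leq1$, take the ring with $n=4$ and $w$ sufficiently small. Opinions fail to converge from every interior profile with $x_1+x_3=x_2+x_4=1$, other than $(\frac12,\frac12,\frac12,\frac12)$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:directed} disproves the conjecture of \citet{xia2020} at every level of bias. In part~\emph{(i)}, the ring is split into camps of three and two. The first member of each camp listens to the other camp and is eventually persuaded, after a delay that is exponential in the size of their log-odds. Meanwhile, the next member of that camp grows more convinced, so their own conversion will take much longer. The camps therefore lose members in turn, and neither disappears. Part~\emph{(ii)} relies on symmetric initial opinions, and we make no claim about its robustness.

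\section{Long-run opinions}\label{sec:limits}

We return to undirected networks and describe the limits that Theorem~\ref{thm:main} provides.

\begin{corollary}[Extreme opinions and local majorities]\label{cor:limits}
\mbox{}
\begin{enumerate}[(i)]
\item For arbitrary biases and almost every initial profile, the opinion of each individual with $b_i>1$ converges to $0$ or $1$.
\item If all biases equal one, every interior trajectory converges to a profile in which $x_i=1$ whenever $u_i>1/2$, and $x_i=0$ whenever $u_i<1/2$.
\end{enumerate}
\end{corollary}

The limit in part~\emph{(ii)} is a Nash equilibrium of the game in which individuals want to match their neighbors. If it consists of two extreme camps, each member of a camp has at least half of their degree inside it. The camps are then cohesive in the sense of \citet{morris2000}.

For weak bias, let $P$ be the matrix with entries $w_{ij}/d_i$ off the diagonal and zeros on it. Its eigenvalues are real, and we denote the second largest by $\lambda_2$.

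\begin{proposition}[Consensus and disagreement]\label{prop:spectral}
\mbox{}\\
Let all individuals have the same bias $b\in(0,1)$.
\begin{enumerate}[(i)]
\item If $b\leq1-\lambda_2$, every interior trajectory converges to consensus at $0$, $1/2$ or $1$. Almost every trajectory converges to consensus at $0$ or $1$.
\item If $b>1-\lambda_2$, some interior trajectory converges to a profile that is not a consensus.
\end{enumerate}
\end{proposition}

Suppose there are two communities, and every individual has $h$ times as much degree inside their community as outside it. The vector that equals $1$ on one community and $-1$ on the other has eigenvalue $\lambda=(h-1)/(h+1)$, and $1-\lambda=2/(h+1)$ is the threshold found by \citet{dandekar2013}. Proposition~\ref{prop:spectral} extends that threshold to all undirected networks and all interior initial opinions.

\section{Conclusions}\label{sec:conclusions}

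Whether averaging converges is a poor guide to whether biased assimilation does. With one-way influence, bias can sustain cycles on networks where averaging always reaches consensus. With mutual influence, a common bias produces convergence even where averaging oscillates, and the limits can be related to the cohesion and spectral gap of the network.

One case remains open. When an undirected network links a bias below one to a bias above two, our argument leaves out a set of initial profiles of measure zero. By Proposition~\ref{prop:drift}, a counterexample there would have to take steps that do not shrink to zero.

\newpage
\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A-\arabic{equation}}
\section{Proofs}

Call an individual \emph{frozen} if their opinion is $0$ or $1$, and \emph{active} otherwise. To cover boundary profiles in Theorem~\ref{thm:main}, we prove Lemmas~\ref{lem:links} and~\ref{lem:small} and Proposition~\ref{prop:drift} in a slightly wider setting: a fixed set of individuals is frozen at given opinions, and every active individual has an active neighbor. Active individuals then have $x_i,u_i\in(0,1)$ and remain active. Frozen individuals have $\Delta_i=G_i=A_i=0$.

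Convergence of any trajectory on an undirected network reduces to this setting. The frozen set can only grow, so it is constant after finitely many periods. An active individual whose neighbors are all frozen then iterates a fixed nondecreasing map, and so converges. This individual affects no other active individual, and may be replaced by a frozen one.

We also use the following consequence of \eqref{eq:step}, valid on any network. If an interior trajectory converges to $x^*$, with neighborhood averages $u^*$, then
\begin{equation}\label{eq:limit}
u_i^*>g_i(x_i^*)\ \Longrightarrow\ x_i^*=1,
\qquad
u_i^*<g_i(x_i^*)\ \Longrightarrow\ x_i^*=0 .
\end{equation}
In the first case $x_i(t)$ is eventually increasing, so $x_i^*>0$. If $x_i^*<1$, its steps would be bounded away from zero. The second case is symmetric.

\subsection{Proof of Lemma \ref{lem:gain}}

Drop the index $i$. By reflection, assume $x'>x$. Then \eqref{eq:between} says
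\begin{equation}\label{eq:ulow}
\ell(u)\geq z'-bz=\delta+(1-b)z .
\end{equation}
Let $\mu[r,s]=\sigma(s)-\sigma(r)$. The density $\sigma'$ is even and $(\log\sigma')'(s)=-\tanh(s/2)$. Hence, among intervals of a given length, $\mu$ is larger when the midpoint is closer to zero. Also, shifting an interval by $s$ multiplies its mass by at least $e^{-|s|}$.
\smallskip

\noindent\textbf{Case $b<1$.} We show $G>\Delta^2/2$. Suppose first that $z\geq0$ or $z'\leq0$. For $\xi\in(x,x')$ and $s=\ell(\xi)$, the number $bs$ lies between $0$ and $s+z'$. Therefore
\[
u-g(\xi)\geq\mu[s-bs,\,z'-bz]>\mu[s-bs,\,z'-bs]\geq\mu[s,z']=x'-\xi ,
\]
and integration gives the claim.

Now suppose $z<0<z'$, and write
\[
G-\Delta^2/2=\Delta(u-x')-\int_x^{x'}[g(\xi)-\xi]\,d\xi .
\]
By \eqref{eq:ulow}, $u-x'\geq\mu[z',z'+b|z|]\geq e^{-z'}M$, where $M=\mu[0,b|z|]>0$. The function $g(\xi)-\xi$ is antisymmetric about $1/2$ and positive on $(0,1/2)$. If $x+x'\geq1$, the integral is nonpositive and we are done. Otherwise it equals the integral over $[x,1-x']$. There the integrand is the mass of an interval of length at most $b|z|$ in the negative half-line, and so is at most $M$. The claim follows because
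\[
\Delta e^{-z'}=1-x'-x\,\frac{1-x'}{x'}>1-x'-x .
\]

\noindent\textbf{Case $1\leq b\leq2$.} For $c\in[0,1]$ define
\[
f(c)=\sigma(\delta/2-cz)-\frac1\Delta\int_x^{x'}\sigma\bigl(-c\,\ell(\xi)\bigr)\,d\xi .
\]
By \eqref{eq:ulow}, $T_{-\delta/2}(u)\geq\sigma(\delta/2-(b-1)z)$, so
\[
G\geq\Delta\bigl[u-T_{-\delta/2}(u)\bigr]+\Delta f(b-1).
\]
The first term is positive. It thus suffices to show $f(c)\geq\Delta/2$ on $[0,1]$. At the endpoints,
\[
f(0)=\tfrac12\mu[-\delta/2,\delta/2]\geq\frac\Delta2,
\qquad
f(1)\geq\bar x-\Bigl(1-\frac{x+x'}2\Bigr)=\frac\Delta2 .
\]
If $z\geq0$, then $f(c)\geq\mu[-cz,\delta/2-cz]\geq\mu[z,z+\delta/2]\geq\Delta/2$. If $z<0\leq z+z'$, the average in the definition of $f$ is at most $1/2$ by antisymmetry, so $f(c)\geq f(0)$.

In the remaining case $z+z'<0$, so $a\equiv-z>|z'|$. By antisymmetry,
\[
f(c)=\sigma(ca+\delta/2)-\frac12-\frac1\Delta\int_{|z'|}^{a}\Bigl[\sigma(cs)-\frac12\Bigr]\sigma'(s)\,ds ,
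\]
and hence
\[
\frac{f'(c)}{\sigma'(ca+\delta/2)}=a-\frac1\Delta\int_{|z'|}^{a}s\,\frac{\sigma'(cs)}{\sigma'(ca+\delta/2)}\,\sigma'(s)\,ds .
\]
The ratio under the integral increases in $c$, since its logarithmic derivative is $a\tanh(ca/2+\delta/4)-s\tanh(cs/2)>0$. So $f'$ can change sign only from positive to negative, and $f$ attains its minimum at an endpoint.
\smallskip

\noindent\textbf{Case $b>2$.} Here
\[
G-A(u)=\int_x^{x'}\bigl[T_{-\delta-\alpha(\xi)}(u)-g(\xi)\bigr]\,d\xi .
\]
By \eqref{eq:ulow}, the log-odds of $T_{-\delta-\alpha(\xi)}(u)$ exceed those of $g(\xi)$ by at least $(b-2)\alpha(\xi)$. The integrand is therefore nonnegative. Suppose $\Delta\geq\varepsilon$. On the middle third of $[x,x']$ we have $\xi\in[\varepsilon/3,1-\varepsilon/3]$ and, since $\ell'\geq4$, also $\alpha(\xi)\geq\varepsilon$. On that third the integrand is bounded below by a positive number depending only on $b$ and $\varepsilon$. \hfill$\blacksquare$

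\subsection{Proof of Lemma \ref{lem:links}}

By concavity, $d_iA_i(u_i)\geq\sum_{j\neq i}w_{ij}A_i(x_j)$. Substituting in \eqref{eq:energy} and using $w_{ij}=w_{ji}$ gives \eqref{eq:descent}.

All shares are nonnegative, and $A_i\geq\Delta_i^2/2$ if $b_i\leq2$. Since $|\Delta_i|\leq1$, this proves the first and fourth bounds. It also proves the other two when $\Delta_i\Delta_j\geq0$. Assume now that $\delta_i$ and $\delta_j$ have opposite signs. Note that $\alpha_i(\xi)$ lies between $0$ and $\delta_i$, and that $|T_\eta(y)-y|$ increases as $\eta$ moves away from zero in either direction.

Let $b_i,b_j>2$, and label the link so that $|\delta_i|\geq|\delta_j|$. The integrand in $A_i(x_j)$ is then at least $|T_{\delta_j}(x_j)-x_j|=|\Delta_j|$. Hence $A_i(x_j)\geq|\Delta_i\Delta_j|$.

Let $1\leq b_i\leq2<b_j$. Split $J_j$ into the part where $|\alpha_j(\xi)|\leq|\delta_i|/2$, of length $L$, and the rest. We have $L\leq|T_{-\delta_i/2}(x_j)-x_j|$, so
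\[
A_i(x_j)\geq\Delta_i^2/2+|\Delta_i|L .
\]
On the rest, $|\delta_j+\alpha_j(\xi)|\geq2|\alpha_j(\xi)|>|\delta_i|$. There the integrand in $A_j(x_i)$ is at least $|T_{\delta_i}(x_i)-x_i|=|\Delta_i|$, so
\[
A_j(x_i)\geq|\Delta_i|\bigl(|\Delta_j|-L\bigr).
\]
Adding the two inequalities gives $B_{ij}\geq\Delta_i^2/2$. \hfill$\blacksquare$

\subsection{Proof of Lemma \ref{lem:small}}

Write $e_i=|u_i-g_i(x_i)|$ and $\beta=\min\{1,b_1,\dots,b_n\}$. We use the identities
\begin{equation}\label{eq:odds}
v-y=v\bar y\,(1-e^{-\eta})=y\bar v\,(e^{\eta}-1),\qquad\text{where } \eta=\ell(v)-\ell(y).
\end{equation}

\noindent\textbf{Step 1.} Every individual satisfies
\begin{equation}\label{eq:Glow}
G_i\geq\frac\beta4|\Delta_i|e_i,\qquad\text{and}\qquad G_i\geq|\Delta_i|e_i\ \text{ if } b_i\geq1 .
\end{equation}
For $b_i\geq1$ this holds because $g_i$ is nonincreasing. For $b_i<1$, drop the index and assume $x'>x$. If $\xi\in[x,x']$, then $\ell(u)-\ell(g(\xi))=\delta^*-(1-b)\alpha(\xi)\geq b\delta^*$. Moreover,
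\[
1-g(\xi)=\frac{\bar\xi^{\,1-b}}{\xi^{1-b}+\bar\xi^{\,1-b}},
\]
with a denominator in $[1,2]$. By \eqref{eq:odds},
\[
\frac{u-g(\xi)}{u-g(x)}\geq\frac{1-g(\xi)}{1-g(x)}\cdot\frac{1-e^{-b\delta^*}}{1-e^{-\delta^*}}\geq\frac{\bar\xi}{2\bar x}\cdot b .
\]
The average of $\bar\xi$ over $[x,x']$ is at least $\bar x/2$, which proves \eqref{eq:Glow}.

Since $q_i\leq1$ and $m_i\geq2^{-b_i}\omega(x_i)$, equation \eqref{eq:step} bounds $|\Delta_i|$ below by a constant multiple of $\omega(x_i)e_i$. It is therefore enough to bound $V(x)-V(x')$ below by a positive multiple of $\Gamma\equiv\sum_id_iG_i$ when steps are small.

Suppose this is impossible. Then there is a sequence of profiles with $\max_i|\Delta_i|\to0$, $\Gamma>0$ and $V(x)-V(x')\leq o(\Gamma)$. Pass to a subsequence along which $x$ converges to some $p$, so that every $e_i$ converges too. Let $S$ be the set of active individuals for whom either $\lim e_i>0$, or $b_i<1$ and $p_i\in\{0,1\}$. Let $R$ be the set of all other active individuals.
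\smallskip

\noindent\textbf{Step 2.} On every link $ij$ with $i\in S$, we have $|\Delta_i\Delta_j|=o(\Gamma)$.

We may assume that $j$ is active. If $\lim e_i>0$, the claim follows from \eqref{eq:Glow} and $\Delta_j\to0$. Otherwise $e_i\to0$, $b_i<1$ and, by reflection, $p_i=0$. Then $g_i(x_i)\to0$, so $u_i\to0$ and $p_j=0$. For $k\in\{i,j\}$ we now have $m_k\to0$. Also, $q_k\geq\bar x_k^{b_k}\bar u_k$ stays away from zero, because $k$ has a neighbor whose opinion tends to $0$. By \eqref{eq:step}, $|\Delta_k|=o(e_k)$, and by \eqref{eq:Glow}, $\Delta_k^2=o(G_k)$. The claim follows.
\smallskip

\noindent\textbf{Step 3.} Every $i\in R$ satisfies
\begin{equation}\label{eq:local}
G_i\geq\Bigl(\frac{1+\beta}{2}-o(1)\Bigr)\Delta_i^2\,\frac{\omega(u_i)}{\omega(x_i)} .
\end{equation}
Drop the index and recall that $e\to0$. Suppose $p\in(0,1)$, so that $u\to g(p)\in(0,1)$. Take $\delta>0$, the case $\delta<0$ being symmetric. By the mean value theorem and \eqref{eq:between}, uniformly in $\xi\in J$,
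\[
u-g(\xi)\geq(1-o(1))\,\omega(u)\bigl[\delta-(1-b)\alpha(\xi)\bigr].
\]
The average of $\alpha$ over $J$ is $(1/2+o(1))\delta$, and $\Delta=(1+o(1))\omega(x)\delta$. Integration gives \eqref{eq:local}.

Otherwise $b\geq1$ and, by reflection, $p=0$. Then $g(x)$ tends to $1/2$ or to $1$, so $g(x)/u\to1$. If $\Delta\neq0$, \eqref{eq:odds} and \eqref{eq:between} give
\[
\frac{|u-g(x)|}{|\Delta|}=\frac{g(x)\,\bar u\,|e^{\delta^*}-1|}{x\,(1-x')\,|e^{\delta}-1|}\geq\frac{g(x)\,\bar u}{x}=(1+o(1))\frac{\omega(u)}{\omega(x)} .
\]
Now \eqref{eq:local} follows from the second inequality in \eqref{eq:Glow}.
\smallskip

\noindent\textbf{Step 4.} On a link inside $R$,
\[
|\Delta_i\Delta_j|\leq\frac12\Bigl[\Delta_i^2\frac{\omega(x_j)}{\omega(x_i)}+\Delta_j^2\frac{\omega(x_i)}{\omega(x_j)}\Bigr].
\]
Since $\omega$ is concave, $\sum_{j\neq i}w_{ij}\omega(x_j)\leq d_i\omega(u_i)$. The sum of $w_{ij}|\Delta_i\Delta_j|$ over these links is thus at most
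\[
\frac12\sum_{i\in R}d_i\Delta_i^2\frac{\omega(u_i)}{\omega(x_i)}\leq\Bigl(\frac1{1+\beta}+o(1)\Bigr)\Gamma .
\]
With Step~2 and \eqref{eq:energy}, this yields $V(x)-V(x')\geq\bigl(\beta/(1+\beta)-o(1)\bigr)\Gamma$, a contradiction. \hfill$\blacksquare$

\subsection{Proof of Proposition \ref{prop:drift}}

We use three published results. The real field with the exponential function is o-minimal \citep{wilkie1996}. Every o-minimal expansion of the real field has an o-minimal expansion in which antiderivatives of its continuous definable functions on open intervals are definable \citep{speissegger1999}. Finally, let $f$ be a positive $C^1$ function on a bounded open set, definable in an o-minimal expansion of the real field. By \citet[Theorem~1]{kurdyka1998}, there are $c,\rho>0$ and a positive, strictly increasing, definable $C^1$ function $\Psi$ such that $\|\nabla(\Psi\circ f)\|\geq c$ wherever $f<\rho$.

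Near zero, $\Psi'$ is integrable, and it is monotone because it is definable. After reducing $\rho$, and taking either $\Psi'/c$ or a constant, we obtain a nonincreasing integrable function $\psi$ on $(0,\rho)$ with
\begin{equation}\label{eq:KL}
\psi(f)\,\|\nabla f\|\geq1\qquad\text{wherever } f<\rho .
\end{equation}

For active $i$, use the angular coordinate $\theta_i=\int_{1/2}^{x_i}\omega(\xi)^{-1/2}d\xi\in(-\pi/2,\pi/2)$. By the first two results, $V$ is a definable $C^1$ function of $\theta$, and
\[
\frac{\partial V}{\partial\theta_i}=d_i\sqrt{\omega(x_i)}\,\bigl[g_i(x_i)-u_i\bigr].
\]
Let $\gamma_t$ be the norm of this gradient at $x(t)$. By Lemma~\ref{lem:small}, there is $\kappa'>0$ with $V(x(t))-V(x(t+1))\geq\kappa'\gamma_t^2$ for all large $t$. So $V(x(t))$ eventually decreases to a limit $V_\infty$. Put $r_t=V(x(t))-V_\infty$.

If $r_t=0$ for some large $t$, then $\gamma_t=0$ and the trajectory is at rest. Otherwise, apply \eqref{eq:KL} to $f=V-V_\infty$ on the open set where it is positive. For large $t$,
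\[
\int_{r_{t+1}}^{r_t}\psi(r)\,dr\geq\psi(r_t)\,\kappa'\gamma_t^2\geq\kappa'\gamma_t .
\]
Hence $\sum_t\gamma_t<\infty$.

Suppose $\liminf x_i(t)<a<a'<\limsup x_i(t)$. When $x_i(t)\in[a,a']$, both $q_i$ and $\omega(x_i)$ are bounded away from zero, so \eqref{eq:step} bounds $|\Delta_i(t)|$ by a constant multiple of $\gamma_t$. The steps that start in $[a,a']$ therefore have finite total length. But $x_i(t)$ crosses this interval infinitely often with steps tending to zero, and every late crossing contributes at least $(a'-a)/2$ to that length. This is a contradiction. \hfill$\blacksquare$

\subsection{Proof of Lemma \ref{lem:strong}}

For part~\emph{(i)}, rewrite \eqref{eq:logit} as
\[
z_j'=z_j+\log\bigl(w_{jj}+d_jx_j^{b_j-1}u_j\bigr)-\log\bigl(w_{jj}+d_j\bar x_j^{b_j-1}\bar u_j\bigr).
\]
Since $b_j>1$, the first logarithm increases in $z_j$ and the second decreases. One of $u_j,\bar u_j$ is at least $1/2$. So on any bounded range of $z_j$ we have $\partial z_j'/\partial z_j\geq1+\eta$, for some $\eta>0$ independent of $u_j$.

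Take two initial profiles that differ only in coordinate $j$. Their trajectories remain ordered. If $z_j(t)$ were bounded along both, the gap in that coordinate would grow by a factor of at least $1+\eta$ in every period, which is impossible. The set in question is a Borel set that meets each line parallel to the $j$-th axis at most once. It has measure zero by Fubini's theorem.

For part~\emph{(ii)}, let $p=\min\{w_{ij}/d_i,\,w_{ij}/d_j\}$, and choose $a\in(0,1/2)$ with $g_i(a)\leq p/2$. Consider the region
\[
x_j\geq1/2,\qquad g_j(x_j)\leq p\min\{x_i,a\}.
\]
There $u_j\geq px_i\geq g_j(x_j)$, so $x_j'\geq x_j$. Also $u_i\geq p/2\geq g_i(\min\{x_i,a\})$, so monotonicity of the update gives $x_i'\geq\min\{x_i,a\}$. Since $g_j$ is decreasing, a trajectory that enters this region stays in it, and $z_j(t)$ is then monotone. The same holds for the reflected region.

Suppose the trajectory enters neither region. Write $z^+$ and $z^-$ for positive and negative parts, and $C$ for constants independent of $t$. Using $\sigma(s)\leq e^s$ and $\sigma(s)\geq e^{-s^-}/2$, we obtain in every period
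\begin{equation}\label{eq:notrap}
(b_j-1)z_j^+\leq z_i^-+C,\qquad(b_j-1)z_j^-\leq z_i^++C .
\end{equation}
Moreover, $\ell(u_i)\geq\log(px_j)\geq-z_j^--C$. With $\lambda=\max\{b_i,1/(b_j-1)\}<1$, this gives
\[
b_iz_i+\ell(u_i)\geq-b_iz_i^--\frac{z_i^+}{b_j-1}-C\geq-\lambda|z_i|-C .
\]
By reflection, $|b_iz_i+\ell(u_i)|\leq\lambda|z_i|+C$. Then \eqref{eq:between} gives $|z_i'|\leq\max\{|z_i|,\lambda|z_i|+C\}$. So $z_i(t)$ is bounded, and by \eqref{eq:notrap} so is $z_j(t)$. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{thm:main}}

We show that a trajectory converges if $\sum_t|\Delta_j(t)|<\infty$ for every $j$ who has $b_j>2$ and a neighbor with bias below one. In part~\emph{(i)} there is no such $j$. In part~\emph{(ii)}, Lemma~\ref{lem:strong} shows that for almost every initial profile each such $x_j(t)$ is eventually monotone, so the condition holds. By Proposition~\ref{prop:drift}, it suffices to prove that all steps tend to zero.

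Insert the bounds on $B_{ij}$ into \eqref{eq:descent} and sum over $t$. The energy is bounded and the negative terms are summable, so every nonnegative term tends to zero. By Lemma~\ref{lem:gain}\emph{(ii)}, $\Delta_j(t)\to0$ whenever $b_j>2$. By the bounds on $B_{ij}$, if $\Delta_j(t)\to0$ and $i$ is a neighbor of $j$ with $b_i\leq2$, then $\Delta_i(t)\to0$. Since the network is connected, we are done if anyone is frozen or has bias above two.

Assume therefore that everyone is active and has bias at most two. Then \eqref{eq:energy} reads
\begin{equation}\label{eq:quadratic}
V(x)-V(x')=\sum_id_i\bigl(G_i-\Delta_i^2/2\bigr)+\frac12\sum_{ij\in E}w_{ij}(\Delta_i+\Delta_j)^2 .
\end{equation}
Every term on the right is nonnegative and tends to zero along the trajectory. Suppose that $(x(t),x(t+1))\to(p,p')$ along a subsequence, with $p'\neq p$. On each link, $p_i'-p_i=-(p_j'-p_j)$, so all these differences are nonzero.

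We claim that every $p_i$ is $0$ or $1$. Suppose $p_i\in(0,1)$ and, by reflection, $p_i'>p_i$. By \eqref{eq:ulow},
\[
G_i-\frac{\Delta_i^2}2\geq\Delta_i\,\sigma(z_i'-b_iz_i)-\int_{x_i}^{x_i'}g_i(\xi)\,d\xi-\frac{\Delta_i^2}2 .
\]
If $p_i'<1$, the right side has a positive limit, by Lemma~\ref{lem:gain}\emph{(i)} applied to $p_i$, $p_i'$ and $u=\sigma(\ell(p_i')-b_i\ell(p_i))$. If $p_i'=1$, its limit is $\int_{p_i}^1[\xi-g_i(\xi)]\,d\xi$. This is positive because $p_i>0$ and the integrand is antisymmetric about $1/2$ and positive on $(1/2,1)$. Either case is a contradiction.

Neighbors move in opposite directions, so $p_i+p_j=1$ on every link. Now, up to an additive constant,
\[
V(x)=\sum_id_i\int_{1/2}^{x_i}\bigl[g_i(\xi)-\bar\xi\,\bigr]d\xi-\frac12\sum_{ij\in E}w_{ij}(x_i+x_j-1)^2 .
\]
For $b_i\leq2$, the integrand is antisymmetric about $1/2$ and nonnegative above it. Each integral is thus maximized at both $0$ and $1$, and $p$ maximizes $V$. Since $V(x(t))$ is nonincreasing with limit $V(p)$, it is constant. By \eqref{eq:quadratic} and Lemma~\ref{lem:gain}\emph{(i)}, all steps are then zero, contradicting $p'\neq p$. \hfill$\blacksquare$

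\subsection{Proof of Theorem \ref{thm:directed}}

\textbf{Part (i).} Put $c=b-1>0$. On this ring, \eqref{eq:logit} becomes
\begin{equation}\label{eq:ring}
z_i'=z_i+\log\bigl(1+x_i^cx_{i-1}\bigr)-\log\bigl(1+\bar x_i^c\bar x_{i-1}\bigr).
\end{equation}
Call $|z_i|$ the \emph{depth} of individual $i$. It changes by less than one per period. Since $\log(3/2)>1/4$, we can fix $Z\geq2$ so that the first of the following two facts holds.
\begin{enumerate}[(a)]
\item If $i$ has depth at least $Z$ and $z_{i-1}$ has the sign of $z_i$, then $i$'s depth increases by at least $1/4$.
\item If $i$ has depth at least $D>1$, then $i$ keeps the same sign and a depth of at least $D-1$ for the next $\lfloor e^{c(D-1)}\rfloor$ periods.
\end{enumerate}
For (b), take $z_i<0$. As long as $z_i\leq-D+1$, it rises by at most $x_i^c\leq e^{-c(D-1)}$ per period.

Let $\mathcal S$ be the set of profiles for which, with $D=-z_1$,
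\[
D\geq D_0,\qquad 7D\leq z_4\leq e^{cD/2},\qquad -z_2,\,-z_3,\,z_5\in[Z,e^{2cD}] .
\]
Here $D_0$ depends only on $b$, and is large enough for the estimates below to hold for all $D\geq D_0$. The set $\mathcal S$ has nonempty interior. Start in $\mathcal S$, and let $\tau=\lfloor e^{c(D-1)}\rfloor$ and $T=\lfloor e^{2cD}\rfloor$. We follow each individual up to period $T$.

By (b), $z_1$ is negative up to period $\tau$. By (a), individual~2 stays negative and has depth at least $\tau/4$ at period $\tau$. Since $e^{c(\tau/4-1)}\geq T$, (b) keeps individual~2 negative, with depth at least $\tau/4-1$, from $\tau$ to $T$. Hence (a) gives $z_3(t)\leq-Z-t/4$ for $t\leq T$.

Since $e^{c(7D-1)}\geq T$, (b) gives $z_4(t)\geq z_4(0)-1$ for $t\leq T$. Hence (a) gives $z_5(t)\geq Z+t/4$.

The positive terms in \eqref{eq:ring} for individual~4 are at most $x_3(t)$, and the negative terms for individual~1 are at most $\bar x_5(t)$ in size. In each case they sum to at most $\sum_{t\geq0}e^{-Z-t/4}<1$. So $z_4(T)\leq z_4(0)+1$, and $z_1(t)\geq-D-1$ for all $t\leq T$. The latter bound and $x_5\geq1/2$ give
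\[
z_1(T)\geq-D-1+T\log\Bigl(1+\tfrac12\sigma(-D-1)^c\Bigr)\geq Z,
\]
because the logarithm is of order $e^{-cD}$.

At period $T$ we therefore have
\[
z_4\in[7D-1,\,e^{cD/2}+1],\qquad -z_2\in[\tau/4-1,\,2e^{2cD}],\qquad z_5,\,z_1,\,-z_3\in[Z,2e^{2cD}] .
\]
For large $D$, both $7(e^{cD/2}+1)\leq\tau/4-1$ and $2e^{2cD}\leq e^{c(7D-1)/2}$ hold. It follows that the profile $-(z_4,z_5,z_1,z_2,z_3)$ at period $T$ belongs to $\mathcal S$, with a new value of $D$ of at least $7D-1$.

The dynamics commute with rotation and reflection, so the argument repeats indefinitely and $D$ tends to infinity. Each individual takes the role of individual~1 at every fifth repetition. As five is odd, they do so with alternating signs. Thus every $z_i(t)$ is unbounded above and below.
\smallskip

\noindent\textbf{Part (ii).} By symmetry, the plane $z_3=-z_1$, $z_4=-z_2$ is invariant. Suppose a trajectory in it converges to $x^*$. Since $b\leq1$, we have $g_i(y)\leq1/2$ for $y\leq1/2$. By \eqref{eq:limit}, $x_{i-1}^*>1/2$ therefore implies $x_i^*>1/2$. Going around the ring, this contradicts $x_1^*+x_3^*=1$. So no limit exceeds $1/2$, and hence all limits equal $1/2$.

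On the plane, the update has the form
\[
(z_1,z_2)\mapsto\bigl(\varphi(z_1,-z_2),\,\varphi(z_2,z_1)\bigr),
\]
where $\varphi$ is smooth, strictly increasing in each argument, and zero at the origin. At any other zero of $\varphi$ its two arguments have opposite signs. This cannot hold for both coordinates at once, so only the origin is mapped to the origin.

By \eqref{eq:logit}, the derivative of this map at the origin is
\[
\begin{pmatrix}1+k(b-1)&-k\\ k&1+k(b-1)\end{pmatrix},\qquad k=\frac1{1+2^bw}.
\]
It multiplies all lengths by $\sqrt{(1+k(b-1))^2+k^2}$, which tends to $\sqrt{1+b^2}>1$ as $w\to0$. For small $w$, every nonzero point near the origin is thus mapped further from it. A trajectory that starts elsewhere can neither reach the origin nor converge to it. \hfill$\blacksquare$

\subsection{Proof of Corollary \ref{cor:limits}}

For part~\emph{(i)}, Theorem~\ref{thm:main} gives a limit for almost every initial profile. If $x_i(t)$ has a limit in $(0,1)$, then $z_i(t)$ is bounded. By Lemma~\ref{lem:strong}\emph{(i)}, this happens only on a null set. Part~\emph{(ii)} follows from Theorem~\ref{thm:main}\emph{(i)} and \eqref{eq:limit}, since $g_i\equiv1/2$. \hfill$\blacksquare$

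\subsection{Proof of Proposition \ref{prop:spectral}}

Write $g$ for the common threshold, and let $x^\circ$ be the consensus at $1/2$. By Theorem~\ref{thm:main}, every interior trajectory has a limit $x^*$. Since $g(0)=0$ and $g(1)=1$, \eqref{eq:limit} implies $(Px^*)_i=g(x_i^*)$ for all $i$. A constant limit must therefore equal $0$, $1/2$ or $1$.

For part~\emph{(i)}, note that $g'(y)=(1-b)\,\omega(g(y))/\omega(y)\geq1-b$, with equality only at $y=1/2$. Take variances and covariances across individuals with weights proportional to $d_i$, for which $P$ is self-adjoint. If $x^*$ is not constant, then
\[
(1-b)\operatorname{Var}(x^*)<\operatorname{Cov}\bigl(x^*,g(x^*)\bigr)=\operatorname{Cov}(x^*,Px^*)\leq\lambda_2\operatorname{Var}(x^*),
\]
contradicting $b\leq1-\lambda_2$.

Next, the Jacobian of \eqref{eq:logit} with respect to $z$ is nonnegative. At $x^\circ$ its $i$-th row sums to $1+bd_i/(d_i+2^bw_{ii})>1$. If two strictly ordered trajectories both converged to $x^\circ$, their smallest coordinate gap would eventually grow geometrically. So each line in the direction $(1,\dots,1)$ contains at most one initial profile with limit $x^\circ$. These profiles form a null set by Fubini's theorem.

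For part~\emph{(ii)}, a consensus below $1/2$ has $u_i<g(x_i)$ for all $i$. By monotonicity its trajectory decreases. The largest coordinate $y<1/2$ of its limit satisfies $g(y)\leq y$, and so equals $0$. It follows that an interior trajectory converges to consensus at $0$ exactly when all opinions are below $1/2$ in some period. The basin of this consensus is thus open. So is the basin of consensus at $1$, and reflection exchanges the two.

The gradient of $V$ vanishes at $x^\circ$, and its Hessian there is $\operatorname{diag}(d_i)\bigl[(1-b)I-P\bigr]$. Since $\lambda_2>1-b$, this is negative definite on a two-dimensional subspace. There is hence a small circle centered at $x^\circ$ on which $V<V(x^\circ)$. The circle is connected and invariant under reflection, so it cannot be covered by the two disjoint open basins. Take a point on it that lies in neither. By Lemmas~\ref{lem:gain} and~\ref{lem:links} the energy does not rise along its trajectory, so its limit is not $x^\circ$ either. That limit is not a consensus. \hfill$\blacksquare$

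\end{document}
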